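# No postquantum entropy: eigenbases and data processing force Jordan structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite-dimensional convex state spaces in which every state has an eigenbasis in common with one fixed faithful state. They are the direct sums of Jordan state spaces and centrally symmetric strictly convex bodies. No symmetry, self-duality or filter axiom is needed. We deduce that a state space carries an entropy that vanishes on pure states and whose relative entropy obeys data processing if and only if it is the state space of a Euclidean Jordan algebra. In arbitrary dimension, a space in spectral duality with a faithful finite trace admits a monotone Bregman divergence, or a differentiable monotone metric, only if it is a JBW-algebra.

## 1. Introduction

Kostecki [1] constructs Bregman-type relative entropies on base normed spaces in spectral duality, and defines $L_p$ spaces over those with a trace. The aim is an information geometry beyond Jordan algebras. His only non-Jordan examples are the generalised spin factors. This raises two questions. Are there other examples? Can a relative entropy on a non-Jordan example satisfy the data processing inequality?

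### Setting

A *state space* $K$ is a compact convex set of finite dimension. We view it as the base $\{u=1\}$ of a cone $C$ spanning a vector space $V$, and write $\Omega$ for its relative interior.

- *Pure states* are the extreme points of $K$.
- *Effects* are the linear functionals $e$ with $0\le e\le u$ on $C$.
- States $x_i$ are *perfectly distinguishable* if there are effects with $\sum e_i=u$ and $e_i(x_j)=\delta_{ij}$.
- A *channel* is an affine map $K\to K$ that sends $\Omega$ into $\Omega$.
- A *Jordan state space* consists of the positive trace-one elements of a Euclidean Jordan algebra.
- A *generalised bit* is a centrally symmetric strictly convex body.

Direct sums of state spaces are defined by direct sums of their cones.

**Definition 1.** Given $c\in\Omega$, a *basis* is a family of perfectly distinguishable pure states whose convex hull contains $c$. We say that $K$ *has eigenbases* if, for some $c$, every state lies in the convex hull of a basis.

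In quantum theory this is the spectral theorem, with $c$ the maximally mixed state.

A convex function $\Psi$, differentiable on $\Omega$, has the *Bregman divergence*
$$D(\rho\|\sigma)=\Psi(\rho)-\Psi(\sigma)-d\Psi_\sigma(\rho-\sigma).$$
It is *monotone* if $D(T\rho\|T\sigma)\le D(\rho\|\sigma)$ for all channels $T$ and all $\rho,\sigma\in\Omega$.

**Definition 2.** An *entropy* is a continuous concave function $S\not\equiv0$ on $K$ that is differentiable on $\Omega$, vanishes on pure states, and for which the Bregman divergence of $\Psi=-S$ is monotone.

### Previous results

Alfsen and Shultz [3; 4, Ch. 9] obtain Jordan structure from three assumptions: filters exist, transition probabilities are symmetric, and filters preserve purity. See also Araki [5]. Barnum, Barrett, Krumm and Müller [6] call systems with the first two properties *perfect*. They ask whether states of such systems even have unique spectra.

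Barnum and Hilgert [7], improving on [8], obtain Jordan structure from two assumptions. Every state must be a mixture of perfectly distinguishable pure states, and the symmetry group must act transitively on ordered families of such states of each size.

Harremoës [9–12] conjectured that information-theoretic conditions on a Bregman divergence lead to Jordan algebras. He treated rank two in [11]. In [12] he asks whether any non-Jordan body carries a monotone Bregman divergence, and asks for a classification in higher rank.

### New results

**Theorem A.** *A state space has eigenbases if and only if it is a direct sum of Jordan state spaces and generalised bits.*

**Theorem B.** *A state space of dimension at least one has an entropy if and only if it is a Jordan state space. Unless it is an ellipsoid, every entropy is a positive multiple of $-\operatorname{tr}(\rho\log\rho)$.*

**Theorem C.** *Let $V$ be a base normed Banach space of any dimension, in spectral duality with $A=V^*$, and let $\tau\in V$ be a faithful tracial state. Suppose that the states bounded above and below by positive multiples of $\tau$ carry either*

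1. *a nonzero monotone Bregman divergence, or*
2. *a monotone Riemannian metric that is differentiable along lines at $\tau$.*

*Then $A$ is a JBW-algebra.*

The terms in Theorem C are specified in §3 and §5. Case 2 applies to the Hessian of any monotone $C^3$ divergence, provided that Hessian is nonzero. It therefore covers the divergences $D_{\ell,\Psi}$ of [1] whenever they are this regular. Case 1 shows that the divergences of [1] on generalised spin factors violate data processing unless the underlying space is a Hilbert space.

**Corollary D.**

1. *Every perfect system is a Jordan state space.*
2. *Every finite-dimensional state space in spectral duality with a faithful trace is a direct sum of Jordan state spaces and generalised bits.*
3. *If $K$ and some locally tomographic composite of $K$ with itself both have entropies, then $K$ is the state space of a complex $C^\ast$-algebra.*

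### The normalisation cannot be dropped

Let $K$ be any Euclidean body of constant width, so that $K-K$ is a ball. The linear part of an affine self-map of $K$ maps $K-K$ into itself. Hence the Bregman divergence $|\rho-\sigma|^2$ is monotone.

The planar body with support function $1+\frac1{10}\cos3\theta$ has constant width. It is smooth and strictly convex, but it is not an ellipse. So the literal answer to the first question of [12] is yes. The rank-two theorem, as stated in [12, Thm. 9], needs an extra hypothesis such as central symmetry.

Theorem B gives the classification in all ranks once pure states have zero entropy. I do not classify unnormalised divergences. A proof sketch in [9] asserts that the normalisation is automatic in rank at least three. I have not verified it and do not use it.

## 2. Proof of Theorem A

Jordan state spaces and generalised bits have eigenbases, and so do their direct sums. We prove the converse. The key step is that Weyl's monotonicity theorem for eigenvalues follows from convexity alone.

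### Eigenvalues

Write a basis as $c=\sum p_i$, where $p_i=t_ix_i$. Choose $m>0$ with $c\ge mz$ for all $z\in K$. Then $t_i=e_i(c)\ge m$.

Every $v\in V$ has the form $\sum\lambda_ip_i$ in some basis: apply the hypothesis to a multiple of $v+Mc$ with $M$ large. Order the coefficients decreasingly. Let $\lambda^v$ be the left-continuous step function on $(0,1]$ that takes the values $\lambda_i$ on consecutive intervals of lengths $t_i$.

Every effect satisfies $0\le e(p_i)\le t_i$. Therefore
$$\Lambda_s(v):=\max\{e(v): e\text{ an effect},\ e(c)=s\}=\int_0^s\lambda^v .$$
The maximum is attained at an effect $e^s=e_1+\dots+e_j+\theta e_{j+1}$, which increases with $s$. In particular, $\lambda^v$ does not depend on the basis.

**Lemma 1.** *If $v\le w$, then $\lambda^v\le\lambda^w$.*

*Proof.* Fix $s<s'$. The functions $\Lambda_s$ and $\Lambda_{s'}$ are convex and Lipschitz. At almost every $v$ both are differentiable, with differentials $e^s\le e^{s'}$. So the Lipschitz function $\Lambda_{s'}-\Lambda_s$ has a positive differential almost everywhere, and hence preserves order. This holds for every interval $(s,s')$. ∎

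Since $\lambda^{v+tc}=\lambda^v+t$, the map $v\mapsto\lambda^v$ is also continuous in the uniform norm.

### Projections and faces

Call $p$ a *projection* if $0\le p\le c$ and some effect $e$ satisfies $e(p)=u(p)=e(c)$. We then say that $e$ *tests* $p$. The set of projections is closed.

Every subsum of a basis is a projection. Conversely, let $e$ test $p=\sum\lambda_ip_i$. Then $0\le\lambda_i\le1$. If $\lambda_i>0$ then $e(p_i)=t_i$, and if $\lambda_i<1$ then $e(p_i)=0$. So $p$ is a subsum of every basis that diagonalises it.

**Lemma 2.** *An effect tests at most one projection.*

*Proof.* The projections tested by a given effect form a convex set. Suppose it contains $p\pm d$. Then $\pm d\le p$, $\pm d\le c-p$ and $u(d)=0$. We show that $d=0$ by induction on $\lfloor u(p)/m\rfloor$.

This is clear if $p$ is zero or lies on an extreme ray. Otherwise $p=q_1+q_2$, where $q_1,q_2$ are disjoint nonzero subsums of a basis. Let $f_1,f_2$ be the corresponding sums of effects. Then $u(q_i)\le u(p)-m$. Also $f_i(d)=0$, because $f_i(c-p)=0$.

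Put $v=3q_1+2q_2$. By Lemma 1, the inequality $v+d\le v+(c-p)$ gives $\lambda^{v+d}\le\lambda^v$ on $(0,u(p)]$. The inequality $v+d\le v+p$ gives the same on $(u(p),1]$. The two functions have equal integrals, so they coincide. Hence
$$v+d=3q_1'+2q_2',$$
where $q_1',q_2'$ are disjoint subsums of a basis and $u(q_i')=u(q_i)$.

Now $f_1$ vanishes on $3c-v-d$, which dominates $c-q_1'$. So $f_1$ tests $q_1'$, and $q_1'=q_1$ by induction. Then $d=2(q_2'-q_2)$, so $f_2$ tests $q_2'$. By induction again, $d=0$. ∎

Let $e$ test $p$, and consider the face $F=\{w\in C:e(w)=u(w)\}$. For $w\in F$, diagonalise $w+p$, and let $p'$ be the subsum on which the coefficients are nonzero. Then $p'\in F$, and Lemma 1 gives
$$u(p')\ge u(p)=e(c)\ge e(p')=u(p').$$
So $e$ tests $p'$, and $p'=p$. Thus $p$ generates $F$. Adding multiples of $p$, we obtain:

> (∗) Every element of $\operatorname{span}F$ is diagonal in a basis having $p$ as a subsum, and involves only the terms of that subsum.

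Every face of $C$ arises this way, as one sees by diagonalising a relatively interior point. By (∗), each face $F$ is generated by a unique projection $p_F$. If $G\subset F$, then $p_G$ is a subsum of $p_F$ in some basis.

Define the *weight* $r(F)=u(p_F)$. Let $F\ominus G$ be the face generated by $p_F-p_G$, and put $G^\perp=C\ominus G$. We have the following facts.

- The weight is strictly increasing.
- The map $G\mapsto F\ominus G=F\cap G^\perp$ is an order-reversing involution on the faces of $F$.
- The base of each nonzero face has eigenbases.
- The spans of $F$ and $F^\perp$ meet only in $0$. Indeed, for small $d$ in both, $p_F\pm d$ are projections tested by the same effect.

**Lemma 3.** *For faces $G,H$ with join $F=G\vee H$,*
$$r(F)\le r(G)+r(H),\qquad r(G\cap H)\ge r(G)+r(H)-r(F).$$

*Proof.* For some $\delta>0$ we have $\delta p_F-p_G\le p_H$. The eigenvalue function of the left side is positive on a set of measure at least $r(F)-r(G)$. Lemma 1 gives the first inequality. Applying it to $F\ominus G$ and $F\ominus H$ gives the second. ∎

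### Lines and filters

Call pure states *points*, and identify them with their rays. A *line* is a face $\ell=x\vee z$ with $x\ne z$. By Lemma 3, $r(\ell)=r(x)+r(z)$.

Let $z$ be a point outside a face $G$. By Lemma 3, any face $H$ with $G\subsetneq H\subset G\vee z$ contains $z$. So no face lies strictly between $G$ and $G\vee z$, and $(G\vee z)\ominus G$ is a point. In particular, we can define the point
$$z^x=(x\vee z)\ominus x .$$

If $\ell=x\vee z$ has a third point $y$, then $\ell=x\vee y=z\vee y$. Hence all points of $\ell$ have the same weight, and all its proper nonzero faces are points. So **the base of every line is a generalised bit**, possibly a segment, and $z^x$ is the antipode of $x$ in it.

Write $x\perp z$ if $z\in x^\perp$. If $e$ tests $p_x$, then $e(z)=1$ exactly when $z=x$, and $e(z)=0$ exactly when $z\perp x$.

**Lemma 4.** *For each point $x$ there are an effect $e_x$ testing $p_x$ and a linear map $\pi_x$ such that $\pi_xx=0$ and*
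$$\pi_xz=(1-e_x(z))\,z^x\quad\text{for all points }z\ne x.$$

*Proof.* The function $\mu(v)=\min\{t:v\le tc\}$ is convex. Its subgradients at $v$ are the positive functionals $a$ with $a(c)=1$ and $a(v)=\mu(v)$.

Suppose first that $\mu$ is differentiable at $p_x$, and let $\ell=x\vee z$. By (∗), near $p_x$ in $\operatorname{span}\ell$ we have $\mu(v)=\min\{t:v\le tp_\ell\}$. So the base of $\ell$ has a unique supporting hyperplane at $z^x$. By central symmetry the same holds at $x$. Let $e_x$ test $p_x$. Every positive functional $f$ with $f(x)=0$ then equals $f(z^x)(u-e_x)$ on $\ell$. Therefore
$$f(z)=f\big((1-e_x(z))z^x\big).\tag{1}$$
By (∗), these functionals separate the points of $\operatorname{span}x^\perp$. So the formula for $\pi_x$ respects all linear relations among points, and it extends linearly.

For general $x$, take points of differentiability $v_k\to p_x$. Let $x_k$ carry the largest coefficient in a diagonalisation of $v_k$. Every subgradient at $p_{x_k}$ is a subgradient at $v_k$, so the first case applies to $x_k$.

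Continuity of the eigenvalues gives $\frac m2x_k\le v_k+o(1)c$. Hence $x_k\to x$, and $p_{x_k}\to p_x$ because the set of projections is closed. Pass to a subsequence along which $e_{x_k}$ and $\pi_{x_k}$ converge. For $z\neq x$, any limit point of $p_{x_k\vee z}$ is a projection of weight $r(x)+r(z)$ that dominates $p_x$ and $p_z$. It must be $p_{x\vee z}$. So $z^{x_k}\to z^x$, and the formula passes to the limit. ∎

**Lemma 5.** *If some point $w$ lies neither in the line $\ell$ nor in $\ell^\perp$, then the base of $\ell$ is an ellipsoid.*

*Proof.* We may assume that the base is not a segment, so the points of $\ell$ have a common weight $t$. Put $\Pi=\ell\vee w$, and let $o$ be the point $\Pi\ominus\ell$. Any point $w'$ of $\Pi$ outside $\ell\cup\{o\}$ lies on a line with the three points $o$, $w'$ and $(w')^o\in\ell$. So all points of $\Pi$ have weight $t$, and $r(\Pi)=3t$. By Lemma 3, any two lines in $\Pi$ meet.

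Fix antipodal points $x,y$ of $\ell$. The line $o\vee y$ has a third point. If $y=w^o$, it is $w$. Otherwise intersect $o\vee y$ with $w\vee y'$, where $y'$ is a point of $\ell$ other than $y$ and $w^o$. Hence $o\vee y$ contains points $z\ne o,y$ arbitrarily close to $o$.

For such $z$, put $z^*=y^z$ and $\ell'=\Pi\ominus z=x\vee z^*$. Then $z\notin\ell$ and $o\notin\ell'$. Since lines meet, $\pi_z$ maps the cone $\ell$ onto $\ell'$, and $\pi_o$ maps $\ell'$ onto $\ell$. So $h=\pi_o\pi_z$ is a linear automorphism of the cone $\ell$, and
$$hx=x,\qquad hy=\theta y,\qquad \theta=(1-e_z(y))(1-e_o(z^*))\in(0,1).$$
As $z\to o$ we have $z^*\to y$, so $\theta\to1$.

The numbers $\theta$ realised by automorphisms with $x\mapsto x$ and $y\mapsto\theta y$ form a subgroup of $(0,\infty)$. It is closed: since $x+y$ is interior to $\ell$, these maps and their inverses are bounded for $\theta$ in a compact set. So every $\theta>0$ occurs. The antipodal pair was arbitrary, so the automorphisms act transitively on the interior of $\ell$.

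We now use the Koecher–Vinberg characteristic function $\varphi(v)=\int_{\ell^*}e^{-a(v)}\,da$ of the cone [13, §I.3]. Put $Q=\varphi^{-2/\dim\ell}$. This function is smooth and positive in the interior, is homogeneous of degree two, and tends to zero at the boundary. Each automorphism multiplies it by a constant.

The third derivative of $Q$ at $p_\ell$ vanishes when one argument is $p_\ell$, because $Q$ has degree two. It vanishes on $\ker u$ by central symmetry. So it vanishes at $p_\ell$, and by transitivity it vanishes everywhere. Thus $Q$ is a quadratic form vanishing on the boundary, and the base is an ellipsoid. ∎

### The Jordan product

The next lemma is classical, and holds in any dimension.

**Lemma 6.** *Suppose a real commutative algebra has an inner product for which all multiplication operators $L_a$ are symmetric. If $a^2\circ a^2=a\circ(a\circ a^2)$ for all $a$, then it is a Jordan algebra.*

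*Proof.* Linearising the identity gives $4L_{a^2}L_a=L_{a^3}+L_aL_{a^2}+2L_a^3$. Subtracting the adjoint equation gives $5[L_{a^2},L_a]=0$. ∎

We finish the proof of Theorem A by induction on the dimension. If for some line every point lies in $\ell\cup\ell^\perp$, then $C=\ell\oplus\ell^\perp$, and we apply the induction hypothesis to $\ell^\perp$.

Otherwise the base of every line is an ellipsoid, and we build the product from points, as in [3]. View the base of $x\vee z$ as a ball. Then $e_x(z)=\frac12(1+\cos\angle(x,z))$ and $x+z^x=z+x^z$. So the two expressions
$$\langle x,z\rangle=e_x(z),$$
$$x\circ z=\tfrac12\big(z+e_x(z)x-\pi_xz\big)=\tfrac12\big(x+z-(1-e_x(z))(x+z^x)\big)$$
are symmetric in $x$ and $z$. Both are restrictions of linear maps in $z$. They therefore extend to symmetric bilinear maps on $V$.

Each basis is an orthonormal family of orthogonal idempotents. Hence the form is an inner product, the algebra is power associative, and $C$ is its cone of squares. The vector representing $u$ equals $\sum x_i$ for every basis, so it is a unit.

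Ellipsoids are smooth, so (1) now holds for every $x$. Taking $f=e_y$ with $y\perp x$ shows that $\pi_x$ is the orthogonal projection onto $\operatorname{span}x^\perp$. Hence each $L_x$ is symmetric. By Lemma 6, $V$ is a Euclidean Jordan algebra. Its primitive idempotents are the points, so $u$ is its trace. ∎

## 3. Monotone metrics

In this section $V$ is any base normed Banach space with closed cone, and $\tau$ is a fixed state. Put
$$W=\{w:-M\tau\le w\le M\tau\text{ for some }M\},\qquad W_0=W\cap\ker u .$$
The least such $M$ defines a complete norm $\|w\|_\tau$. Let $\Omega$ consist of the states $\sigma$ with $M^{-1}\tau\le\sigma\le M\tau$ for some $M$. In finite dimension, with $\tau$ interior, this is the earlier $\Omega$. A function generating a Bregman divergence need only be differentiable on finite-dimensional slices of $\Omega$.

A *monotone metric* is a family $(g_\sigma)_{\sigma\in\Omega}$ of positive semidefinite symmetric forms on $W_0$, not all zero, such that
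$$g_{T\sigma}(Tv,Tv)\le g_\sigma(v,v)\quad\text{for all channels }T.$$
It is automatically definite. Indeed, suppose $g_\sigma(v,v)=0$ with $v\ne0$, and choose $a\in V^*$ with $a(v)=1$. For small $\varepsilon$, the channel $\rho\mapsto\sigma'+\varepsilon a(\rho-\sigma)v'$ then gives $g_{\sigma'}(v',v')=0$ for arbitrary $\sigma'$ and $v'$.

The next lemma uses dilations, an idea taken from [11].

**Lemma 7.** *If the Bregman divergence of $\Psi$ is nonzero and monotone, then $\Psi$ is $C^2$ on finite-dimensional slices, and its Hessian is a monotone metric.*

*Proof.* Work in one slice. Let $q^\pm_\sigma(v)$ be the upper and lower limits of $2\varepsilon^{-2}D(\sigma+\varepsilon v\|\sigma)$ as $\varepsilon\to0$. Fix $\sigma$ and $t\in(0,1)$. For $\sigma'$ near $\sigma$, each of the two states is the image of the other under a channel $\rho\mapsto t\rho+(1-t)\omega$. Hence
$$t^2q^\pm_{\sigma'}\le q^\pm_\sigma\le t^{-2}q^\pm_{\sigma'}.$$
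By Alexandrov's theorem, $q^+_{\sigma'}=q^-_{\sigma'}$ is a finite quadratic form for almost every $\sigma'$. The displayed inequalities extend this to every $\sigma$, and show that the form is continuous in $\sigma$.

By Schwarz's theorem on symmetric second derivatives, this form is the second derivative of $\Psi$ along every line. So $\Psi$ is $C^2$. Monotonicity passes to the limit. ∎

A *diameter* is a triple $(x,y,e)$ of two states and an effect such that $e(x)=1$, $e(y)=0$, and $\sigma_t=tx+(1-t)y$ lies in $\Omega$ for $0<t<1$.

**Lemma 8.** *Let $g$ be a monotone metric, and suppose a diameter exists. There is a function $k:(0,1)\to(0,\infty)$ with the following properties.*

*(a) On every open segment $\sigma_t=tx+(1-t)y$ in $\Omega$ with $x,y\in K$, we have $g_{\sigma_t}(x-y,x-y)\le k(t)$.*

*(b) On every diameter, $g_{\sigma_t}(x-y,v)=k(t)e(v)$ for all $v\in W_0$.*

*(c) Suppose some $\sigma\in\Omega$ lies on diameters $(x,y,e)$ and $(z,w,f)$ with $e(z)=f(x)=0$ and $e(\sigma)+f(\sigma)<1$. Then $t(1-t)k(t)$ is constant.*

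*Proof.* The channel $\rho\mapsto e(\rho)x'+(1-e(\rho))y'$ maps a diameter onto any segment as in (a). So $k(t)=g_{\sigma_t}(x-y,x-y)$ is the same for all diameters, and (a) holds.

Taking $x'=x$ and $y'=y$ shows that $g_{\sigma_t}(v,v)-k(t)e(v)^2$ is positive semidefinite. It vanishes at $v=x-y$, which gives (b).

For (c), take $s,t>0$ and put
$$\rho=\frac{\sigma+sx+tz}{1+s+t},\qquad \alpha=e(\rho),\qquad\beta=f(\rho).$$
The element $\rho-\alpha x$ is positive and is killed by $e$. So $\rho$ lies on a diameter with endpoint $x$ and effect $e$. The same holds for $z$ and $f$. Applying (b) to both gives
$$\alpha(1-\alpha)k(\alpha)=-g_\rho(x-\rho,z-\rho)=\beta(1-\beta)k(\beta).$$
Since $e(\sigma)+f(\sigma)<1$, the map $(s,t)\mapsto(\alpha,\beta)$ is an invertible projective map. Its image is open, and $\alpha$ takes every value in $(0,1)$. So $\alpha(1-\alpha)k(\alpha)$ is locally constant, and hence constant. ∎

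When (c) applies, rescale so that $k(t)=1/(t(1-t))$. Extend $g$ to the cone over $\Omega$, and to all of $W$, by
$$\tilde g_{t\sigma}(w,w)=t^{-1}\big[u(w)^2+g_\sigma(w-u(w)\sigma,\,w-u(w)\sigma)\big].$$
This extension is definite and monotone. In the Bregman case it is the Hessian of $\Psi(t\sigma):=t\Psi(\sigma)+t\log t$.

Lemma 8(b) now reads as follows. If $\sigma=a+b$ with $a,b\ge0$, and an effect satisfies $e(a)=u(a)$ and $e(b)=0$, then
$$\tilde g_\sigma(a,\cdot)=e.\tag{2}$$
Applying Lemma 8(a) to the decomposition $\sigma=\frac12(\sigma+w)+\frac12(\sigma-w)$ gives
$$-\sigma\le w\le\sigma\quad\Longrightarrow\quad\tilde g_\sigma(w,w)\le u(\sigma).\tag{3}$$

## 4. Proof of Theorem B

Let $S=-\Psi$ be an entropy, and let $g$ be the Hessian of $\Psi$.

**Step 1: diameters.** As in [11], we decompose a state with the smallest possible weight. Put
$$m(\sigma)=\min\{e(\sigma):e\text{ an effect},\ \max_Ke=1\}.$$
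This is the largest $t$ such that $\sigma\ge tz$ for all $z\in K$. It is continuous, vanishes on the boundary, and satisfies $0<m\le\frac12$ on $\Omega$.

Call $z\in K$ *tight* for $\sigma\in\Omega$ if $\sigma-m(\sigma)z\in\partial C$. A pure tight state exists: take a minimising $e$ and a pure $z$ with $e(z)=1$.

If $z$ is tight, choose an effect $e$ with maximum $1$ that vanishes on $\sigma-m(\sigma)z$. Then $m(\sigma)\le e(\sigma)=m(\sigma)e(z)$, so $e(z)=1$. Thus $\sigma$ lies on a diameter $(z,y,e)$, at parameter $m(\sigma)$.

**Step 2: a centre.** Put $\phi(t)=\int_t^1(1-s)k(s)\,ds$. If $\sigma=tz+(1-t)y$, Taylor's formula and Lemma 8 give $D(z\|\sigma)\le\phi(t)$, with equality on diameters. So $\phi$ is finite and strictly decreasing, and
$$R(\sigma):=\max_{z\in K}D(z\|\sigma)=\phi(m(\sigma)).$$
The maximisers are exactly the tight states.

Let $c\in\Omega$ maximise $m$, so that it minimises $R$. Since $\Psi$ is convex and vanishes on pure states,
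$$R(\sigma)=-\Psi(\sigma)+d\Psi_\sigma(\sigma-c)+\max_{z\in K}d\Psi_\sigma(c-z).$$
By the inverse function theorem, there is a $C^1$ curve with $\sigma(1)=c$ and $d\Psi_{\sigma(t)}=t\,d\Psi_c$ on $\ker u$. Differentiating $R$ along it at $t=1$ gives $\max_zd\Psi_c(c-z)=0$. As $c$ is interior, $d\Psi_c=0$ on $\ker u$.

Hence $D(x\|c)$ is the same for all pure $x$. So **every pure state is tight for $c$**.

**Step 3: an inner product.** Put $n=1/m(c)\ge2$ and $\mathbf 1=nc$. For pure $x$, let $e_x$ be the effect of a diameter from $x$ through $c$. Lemma 8(b) gives $g_c(x-c,\cdot)=\kappa e_x$ on $\ker u$, where $\kappa=(1-1/n)k(1/n)$. Define
$$\langle sc+v,\,tc+w\rangle=st/n+g_c(v,w)/\kappa\qquad(v,w\in\ker u).$$
Then $\langle x,\cdot\rangle=e_x$ and $\langle\mathbf 1,\cdot\rangle=u$. Pure states are unit vectors with nonnegative inner products, and $\mathbf 1-x\in C$.

If $n=2$, then $K$ is symmetric about $c$. Every chord through $c$ is then a diameter, so $g_c(z-c,z-c)$ is constant on the boundary. Thus $K$ is an ellipsoid, which is a Jordan state space.

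Assume from now on that $n>2$. Any pure state in a decomposition of $\mathbf 1-x$ is orthogonal to $x$, so Lemma 8(c) applies at $c$. Rescale $\Psi$ and extend it to the interior of $C$, as in §3.

**Step 4: self-duality.** By Step 1, each $\sigma\in\Omega$ has the form $m(\sigma)x+b$, where $x$ is pure, $b\in C$, $e(x)=1$ and $e(b)=0$. Put $b'=\mathbf 1-x$. By (2), for $s>0$,
$$d\Psi_{sx+b}=d\Psi_{x+b}+(\log s)\,e,\qquad d\Psi_{sx+b'}=d\Psi_{x+b'}+(\log s)\,e_x .$$
Convexity gives
$$0\le(d\Psi_{sx+b}-d\Psi_{sx+b'})(b-b')=\text{const}-(\log s)\big(e(b')+e_x(b)\big).$$
Letting $s\to\infty$ shows that $e_x(b)=0$.

Hence $\nu(v):=\min_{z\in K}\langle z,v\rangle$ equals $m$ on $\Omega$, and so vanishes on $\partial C$. Every line $v+\mathbb R\mathbf 1$ meets $\partial C$, and $\nu(v+t\mathbf 1)=\nu(v)+t$. Therefore
$$v\ge\nu(v)\mathbf 1\quad\text{for all }v\in V.\tag{4}$$
In particular, $C$ is self-dual.

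**Step 5: eigenstates.** Let $\sigma$ be interior to $C$. Call a pure state $x$ an *eigenstate* of $\sigma$, with eigenvalue $\lambda=\langle x,\sigma\rangle$, if $\sigma\ge\lambda x$. Then (2) gives $\tilde g_\sigma(x,\cdot)=e_x/\lambda$. Since $\tilde g_\sigma$ is symmetric, eigenstates with different eigenvalues are orthogonal. By (4), every pure minimiser of $\langle\cdot,\sigma\rangle$ is an eigenstate.

Let $x_1,\dots,x_j$ be orthonormal pure states with sum $q$. We claim that $q\le\mathbf 1$. Each $x_i$ is an eigenstate of $\mathbf 1+sq$ for $s\ge0$. Integrating gives
$$d\Psi_{\mathbf 1+sq}=d\Psi_{\mathbf 1}+\log(1+s)\,\langle q,\cdot\rangle .$$
For $\rho\in\Omega$, convexity and the definition of the extension give $d\Psi_\sigma(\rho)\le\Psi(\rho)+1+\log u(\sigma)$. Take $\sigma=\mathbf 1+sq$ and let $s\to\infty$. We obtain $\langle q,\rho\rangle\le1$, and self-duality proves the claim.

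**Step 6: eigenbases.** Fix $v\in V$. Suppose we have orthonormal pure states $x_1,\dots,x_j$ with sum $q$, and an element $y\in C$ orthogonal to them, such that
$$v-y\in\operatorname{span}(\mathbf 1,x_1,\dots,x_j).$$
This is possible for $j=0$. If $q=\mathbf 1$, then $y=0$ and we stop.

Otherwise, add $\mathbf 1-q$ to $y$, so that $y+sq$ is interior for all $s>0$. Let $\lambda$ be the minimum of $\langle\cdot,y\rangle$ on the nonempty face $\{z\in K:\langle z,q\rangle=0\}$. Let $x_{j+1}$ be a pure minimiser.

For $s>\lambda$, each of $x_1,\dots,x_j$ is an eigenstate of $y+sq$ with eigenvalue $s$, while $\nu(y+sq)\le\lambda<s$. So a pure minimiser of $\langle\cdot,y+sq\rangle$ on $K$ is orthogonal to $q$. This gives $\nu(y+sq)=\lambda$. Using (4) and letting $s\downarrow\lambda$, we find
$$y-\lambda(\mathbf 1-q)\in C .$$
This element is orthogonal to $x_1,\dots,x_{j+1}$, so the induction continues.

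The process ends with an orthonormal family of pure states that sums to $\mathbf 1$ and whose span contains $v$. So $K$ has eigenbases, and Theorem A applies. All pure states lie on a sphere, so every summand that is a generalised bit is a ball. Hence $K$ is a Jordan state space.

For $\sigma=\sum\lambda_ix_i\in\Omega$, integrating (2) gives $d\Psi_\sigma=d\Psi_{\mathbf 1}+\sum(\log\lambda_i)e_{x_i}$. Evaluating at $\sigma$ shows that $\Psi(\sigma)-\sum\lambda_i\log\lambda_i$ is affine. It vanishes on pure states, so it is zero.

**The converse.** Frenkel [14] proved that positive definite matrices satisfy
$$\operatorname{tr}(\rho\log\rho-\rho\log\sigma-\rho+\sigma)=\int_1^\infty\left(\frac{\operatorname{tr}(\rho-t\sigma)_+}{t}+\frac{\operatorname{tr}(\sigma-t\rho)_+}{t^2}\right)dt .$$
In a Euclidean Jordan algebra, the subalgebra generated by $1,\rho,\sigma$ is special, by the Shirshov–Cohn theorem [15]. Each of its simple summands embeds in the complex Hermitian matrices. On that summand the Jordan trace is a positive multiple of the matrix trace [13, §III.4]. So the formula holds in every Euclidean Jordan algebra.

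The quantity $\operatorname{tr}v_+$ is the maximum of $e(v)$ over effects, so channels do not increase it. The left side is therefore nonnegative and monotone. It is the Bregman divergence of $\operatorname{tr}(\rho\log\rho)$, so $-\operatorname{tr}(\rho\log\rho)$ is an entropy. ∎

## 5. Proof of Theorem C

We use only two consequences of the hypotheses [2, §§7–8; 4, Ch. 8]. We write $\tau(a)$ for $a(\tau)$.

**Functional calculus.** Each $a\in A$ has a positive, linear, unital calculus $\varphi\mapsto\varphi(a)$ for bounded Borel functions on $[\inf_Ka,\sup_Ka]$. It sends the identity function to $a$ and respects composition. Indicator functions give *projective units*.

**Trace.** Each projective unit $p$ gives a decomposition $\tau=\tau_p+\tau_{u-p}$ into positive elements with $(u-p)(\tau_p)=p(\tau_{u-p})=0$.

Since $\tau$ is faithful, each projective unit $p\ne0,u$ thus defines a diameter $(x_p,y_p,p)$ through $\tau$, at parameter $t_p=\tau(p)$.

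By Lemma 7, we have a monotone metric $g$ in both cases of the theorem. In case 2, the assumption is that $\varepsilon\mapsto g_{\tau+\varepsilon w}(v,v)$ is differentiable at $0$ for all $v,w\in W_0$.

### Rank two

Suppose that no three nonzero projective units sum to $u$. Approximation by step functions shows that every $a\notin\mathbb Ru$ equals $\alpha p+\beta u$ with $\alpha>0$. The case $\dim A\le2$ is trivial, so let $\dim A\ge3$.

Put $w_p=x_p-y_p$. By Lemma 8(b), the vector $w_p/k(t_p)$ represents $p$ with respect to $g_\tau$. So $g_\tau$ induces an inner product on $A/\mathbb Ru$. If $p$ and $q$ make an acute angle $\theta$, then $q(w_p)\,p(w_q)=\cos^2\theta$, and both factors lie in $(0,1]$. Hence
$$|t_q-t_p|=\big|t_p(q(x_p)-1)+(1-t_p)q(y_p)\big|\le1-q(w_p)\le\sin^2\theta .$$
Join $p$ to $u-p$ in $j$ steps of angle $\pi/j$, and let $j\to\infty$. This gives $t_p=t_{u-p}=\frac12$.

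So $\ker\tau$ consists of the multiples of the elements $2p-u$. These all have norm one and the same Euclidean length. Thus $\ker\tau$ is a Hilbert space, and for $b\in\ker\tau$ we have $\alpha u+b\ge0$ exactly when $\alpha\ge\|b\|$. So $A$ is a spin factor.

### Higher rank

Otherwise Lemma 8(c) applies, and (2) gives $\tilde g_\tau(\tau_p,\cdot)=p$.

Let $p_i$ be finitely many nonzero projective units with sum $u$. Since $\tilde g_\tau$ is definite, $\sum\tau_{p_i}=\tau$. For $a=\sum\alpha_ip_i$, the element $\hat a=\sum\alpha_i\tau_{p_i}$ satisfies $\tilde g_\tau(\hat a,\cdot)=a$. Step-function approximation and (3) extend this to a positive linear contraction $a\mapsto\hat a$ from $A$ to $W$, with the same property. The formula
$$\langle a,b\rangle=a(\hat b)=\tilde g_\tau(\hat a,\hat b)$$
defines an inner product on $A$, and $\langle\varphi(a),\psi(a)\rangle=\tau((\varphi\psi)(a))$.

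By (2), at $\sigma=\sum s_i\tau_{p_i}$ with all $s_i>0$ we have
$$\tilde g_\sigma(\tau_{p_i},\cdot)=p_i/s_i.\tag{5}$$
Apply monotonicity to the channel $\rho\mapsto\sum p_i(\rho)x_{p_i}$. For any $\sigma$ in the cone over $\Omega$, any $w\in W$ and any real $\beta_i$, we obtain the Cramér–Rao bound
$$\tilde g_\sigma(w,w)\ge\sum\frac{p_i(w)^2}{p_i(\sigma)}\ge\sum\big(2\beta_ip_i(w)-\beta_i^2p_i(\sigma)\big).$$
By approximation, $\tilde g_\sigma(w,w)\ge2b(w)-b^2(\sigma)$ for every $b\in A$. In particular, for small $\varepsilon$ of either sign,
$$\tilde g_{\tau+\varepsilon\hat a}(\hat b,\hat b)\ge\langle b,b\rangle-\varepsilon\langle a,b^2\rangle,\tag{6}$$
with equality at $\varepsilon=0$.

Put $N(a)=\tau(a^3)=\langle a^2,a\rangle$. We claim that
$$N(a+b)=N(a)+3\langle a^2,b\rangle+3\langle a,b^2\rangle+N(b).\tag{7}$$

*Case 1: a Bregman divergence.* For step elements $a\ge\delta u$ with $\delta>0$, integrating (5) gives
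$$D(\hat a\|\tau)=\tau(a\log a-a+u).$$
The convex function $D(\cdot\|\tau)$ is bounded near $\tau$ by (3), so it is $\|\cdot\|_\tau$-continuous. The formula therefore holds for all $a\ge\delta u$.

For arbitrary $a,b\in A$, put $h(t)=D(\tau+\varepsilon(\hat a+t\hat b)\|\tau)$. Expanding the logarithm gives
$$h(1)+h(-1)-2h(0)=\varepsilon^2\langle b,b\rangle-\frac{\varepsilon^3}{6}\big(N(a+b)+N(a-b)-2N(a)\big)+O(\varepsilon^4).$$
The left side equals $\int_{-1}^1(1-|t|)h''(t)\,dt$. By (6), it is at least $\varepsilon^2\langle b,b\rangle-\varepsilon^3\langle a,b^2\rangle$. Since $\varepsilon$ can have either sign,
$$N(a+b)+N(a-b)-2N(a)=6\langle a,b^2\rangle .$$
Exchange $a$ and $b$, and add the two equations. As $N$ is odd, this gives (7).

*Case 2: a differentiable metric.* For $\tau(a)=0$, the derivative at $0$ of the left side of (6) must equal $-\langle a,b^2\rangle$. So $b\mapsto\langle a,b^2\rangle$ is a quadratic form. This also holds for $a=u$. Hence squaring is a quadratic map, and $N$ is a cubic form.

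For step elements $a=\sum\alpha_ip_i$ and $b=\sum\beta_jq_j$,
$$N(b)-N(a)-3\langle a^2,b-a\rangle=\sum_{i,j}\langle p_i,q_j\rangle(\beta_j-\alpha_i)^2(\beta_j+2\alpha_i).$$
Since $\langle p_i,q_j\rangle\ge0$, the absolute value is at most $3\max(\|a\|,\|b\|)\langle b-a,b-a\rangle$. This bound extends to all $a$ and $b$ by approximation. So $dN_a=3\langle a^2,\cdot\rangle$, which for a cubic form gives (7).

*Conclusion.* Define $a\circ b=\frac12((a+b)^2-a^2-b^2)$. Using (7) twice,
$$6\langle a_1\circ a_2,a_3\rangle=N(a_1+a_2+a_3)-\sum_iN(a_i)-3\sum_{i\ne j}\langle a_i^2,a_j\rangle .$$
The right side is symmetric, and the left side is linear in $a_3$. So the product is bilinear, and its multiplication operators are symmetric. The functional calculus gives $\varphi(a)\circ\psi(a)=(\varphi\psi)(a)$. By Lemma 6, $A$ is a Jordan algebra with unit $u$.

Moreover, $-u\le a\le u$ implies $0\le a^2\le u$. A complete order unit space with such a Jordan product is a JB-algebra [4, Thm. 1.11]. Since $A$ is a dual space, it is a JBW-algebra. ∎

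## 6. Proof of Corollary D

**(1)** By [6], a perfect system has a self-dualising inner product that identifies each pure state with its atomic effect. Also, every state is a mixture of orthogonal pure states. Complete these to a maximal orthogonal family. Its sum is the vector representing $u$, so the system has eigenbases. All pure states have unit length, so the generalised bits in Theorem A are balls.

**(2)** In such a space every face $F$ is the positive range of a filter, is again spectral, and has a complementary face $F'$. Perfectly distinguishable states lie in complementary faces [4, Ch. 8; 6]. Step 1 of §4 uses no entropy. It shows that each interior state lies in $F+F'$ for some proper nonzero face $F$, and this is clear for boundary states.

The trace also lies in $F+F'$, and its two components are faithful traces on these faces. By induction on the dimension, each state has a basis in common with the trace. Now apply Theorem A.

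**(3)** A locally tomographic composite is a state space in $V\otimes V$, with unit $u\otimes u$, that contains the product states and on which product effects are nonnegative. By Theorem B, both state spaces are Jordan. We finish with the standard dimension count, as in [16].

Let $J$ be a simple summand of $V$, with rank $r\ge2$ and Peirce constant $d$. Then $\dim J=r+dr(r-1)/2$. The states with both marginals in $J$ form a face spanning $J\otimes J$. This face is a Jordan state space, and we can read off its type.

- It is simple, because the pure product states form a connected spanning set.
- It has rank $r^2$, because products from a Jordan frame are perfectly distinguishable pure states with interior barycentre.
- It has Peirce constant $d$, because fixing a pure second marginal gives a face isomorphic to the state space of $J$.

Therefore
$$\big(r+\tfrac12dr(r-1)\big)^2=r^2+\tfrac12dr^2(r^2-1).$$
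This forces $d=2$, so $J$ consists of the complex Hermitian $r\times r$ matrices. ∎
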